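\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,esint}
\usepackage[T1]{fontenc}

\newenvironment{demo}[1][Proof]{\par\noindent\textbf{#1:}\\}{\hfill q.e.d.\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{\bfseries A short proof of Minerbe's weighted inequalities\\ and rigidity theorems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive V.~Minerbe's weighted Sobolev and Hardy inequalities from a single
Vitali covering argument, with no discretization and no study of annuli. We then
prove his flatness and curvature decay theorems for Ricci flat manifolds by
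pointwise comparison arguments.
\end{abstract}

\section*{Introduction}

The rigidity theory of \cite{BKN} for Ricci flat manifolds rests on the Euclidean
Sobolev inequality, and so requires maximal volume growth. In \cite{Min},
V.~Minerbe extended it to slower growth by means of weighted inequalities. The
purpose of this note is to give short proofs of his main results.

All manifolds are connected and complete, and $R$ is the curvature tensor. We
write $V(x,t)$ for the volume of the ball $B(x,t)$. Having fixed a point $o$ in
$M^n$, we set
$$
r=d(o,\cdot),\qquad V(t)=V(o,t),\qquad \rho(t)=\frac{t^n}{V(t)}.
$$
Minerbe's assumption is the inverse doubling condition: for some $C_o>0$,
\begin{equation}\label{RD}
\forall\, t_2\geq t_1>0,\qquad
\frac{V(t_2)}{V(t_1)}\geq C_o\left(\frac{t_2}{t_1}\right)^\nu .
\end{equation}

\begin{thm}[Weighted Sobolev and Hardy inequalities]\label{A}
Let $M^n$, $n\geq3$, have nonnegative Ricci curvature and satisfy \eqref{RD}.
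If $\nu>2$, every $u\in C_c^\infty(M)$ satisfies
\begin{equation}\label{sob}
\left(\int_M\abs{u}^{\frac{2n}{n-2}}\rho(r)^{-\frac2{n-2}}\,dvol\right)^{\frac{n-2}n}
\leq S(n,C_o,\nu)\int_M\abs{du}^2dvol.
\end{equation}
If $1\leq p<\nu$, every $u\in C_c^\infty(M)$ satisfies
\begin{equation}\label{har}
\int_M\abs{u}^pr^{-p}\,dvol\leq H(n,C_o,\nu,p)\int_M\abs{du}^pdvol.
\end{equation}
\end{thm}

\begin{thm}[Flatness criterion]\label{B}
For $n\geq4$, there are $\epsilon_1(n),\epsilon_2(n)>0$ such that a noncompact
Ricci flat manifold $M^n$ is flat whenever
$$
\sup_M\,(r^2\abs R)<\epsilon_1(n)\qquad\text{or}\qquad
\int_M\abs R^{\frac n2}\rho(r)\,dvol<\epsilon_2(n).
$$
It is then the normal bundle of a compact totally geodesic submanifold, finitely
covered by a flat torus.
\end{thm}

\begin{thm}[Curvature decay]\label{C}
Let $M^n$, $n\geq4$, be Ricci flat. Assume \eqref{RD} with $\nu>2$, and
$\int_M\abs R^{n/2}\rho(r)\,dvol<\infty$. Let $\kappa$ be any exponent with
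$\inf_{t\geq1}t^{-\kappa}V(t)>0$, for instance $\kappa=\nu$. Then
$\abs R=o(r^{-2})$, and
$$
\abs R=O(r^{-b})\qquad\text{for every } b<b_\kappa:=\frac{(\kappa-2)(n-1)}{n-3}.
$$
If $\kappa>4\frac{n-2}{n-1}$, that is if $b_\kappa>2$, then
$\abs R=O(r^{-b_\kappa})$ and $M$ has finite topological type.
\end{thm}

In \cite{Min}, Theorem \ref{A} is proved by patching, following \cite{GSC}. One
shows that annuli are relatively connected, proves Sobolev--Neumann inequalities
on their components, and glues these by an isoperimetric inequality on a weighted
graph. The same scheme is used in \cite{Tew} and \cite{DR}. See also \cite{Hei}
for quadratically decaying lower Ricci bounds, and \cite{Lan} for a different
approach to the $L^2$ Hardy inequality.

\medskip

Here is the plan of the note, with the origin of each argument.

In the first section, we show that an $L^1$ Sobolev inequality with two radial
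nonincreasing weights follows from a condition on the balls centered at $o$. The
covering argument is that of W.~Gustin's boxing inequality \cite{Gus}. Its use to
reduce Sobolev inequalities to conditions on arbitrary balls goes back to
N.~Meyers and W.~Ziemer \cite{MZ} and V.~Maz'ya \cite{Maz}. See \cite{KKST,KK}
for metric spaces, with an unweighted gradient, and \cite{BMOPR} for weighted
Euclidean versions. We give the argument in full; the only geometric inputs are
the inequalities of Bishop--Gromov and Buser.

In the second section, two choices of weights yield Theorem \ref{A}. Our
observation is that, once a weight is also put on the gradient, both \eqref{sob}
and \eqref{har} come from $L^1$ inequalities, and that the condition to be checked
is just a bound on the mean of $r^{-p}$ over $B(o,T)$. Connectedness of annuli,
graphs and local Sobolev inequalities play no part.

In the third section, we prove Theorems \ref{B} and \ref{C}. The flatness
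criterion is stated in \cite{Min} under \eqref{RD}. That this assumption can be
dropped is not new: it is G.~Carron's theorem \cite{Car} for the first condition,
and the second reduces to the first by M.~Anderson's $\epsilon$-regularity
\cite{And}, of which we include a standard short proof. Carron's argument uses an
a priori estimate on $\nabla R$. We replace it by one application of the maximum
principle, with a Busemann function as barrier. For the decay, we start from the
refined Kato inequality, as in \cite{BKN,Min}. The weighted Moser iteration, the
self-improvement of exponents and the conformal change of \cite{Min} are then
replaced by an absorption argument based on the Li--Yau bound for the Green
function.

\section{Boxing and Sobolev inequalities.}

In this section, $M^n$ is noncompact with nonnegative Ricci curvature. It has
infinite volume, by a theorem of Calabi and Yau (this is obvious under
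\eqref{RD}). From now on we omit $dvol$, and $\fint$ denotes a mean value.

\subsection{Means of radial functions.}

We use two classical facts. The Bishop--Gromov theorem says that
$t\mapsto t^n/V(x,t)$ is nondecreasing for every $x$. Buser's $L^1$ Poincar\'e
inequality \cite{Bus}, in isoperimetric form, says that for every ball $B=B(x,t)$
and every open set $\Omega$ with smooth boundary,
\begin{equation}\label{buser}
\min\big(\vol(B\cap\Omega),\vol(B\setminus\Omega)\big)
\leq C(n)\,t\,\area(B\cap\partial\Omega).
\end{equation}

For a positive nonincreasing function $h$ on $(0,\infty)$, we set
$$
\bar h(T)=\fint_{B(o,T)}h(r).
$$
The function $\bar h$ is nonincreasing too, and $\bar h\geq h$.

\begin{lem}\label{mean}
For every ball, $\displaystyle\fint_{B(x,t)}h(r)\leq5^n\,\bar h(r(x)+t)$.
\end{lem}

\begin{demo}
Set $T=r(x)+t$. If $r(x)\leq2t$, then $B(x,t)\subset B(o,T)\subset B(x,5t)$, and
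Bishop--Gromov gives the claim. Otherwise $r\geq T/3$ on $B(x,t)$, so that on this
ball $h(r)\leq\bar h(T/3)\leq3^n\bar h(T)$.
\end{demo}

\subsection{How to test an inequality on centered balls.}

\begin{prop}\label{box}
Let $1\leq q\leq\frac n{n-1}$, let $h$ and $k$ be positive nonincreasing functions
on $(0,\infty)$, and set $d\mu=h(r)\,dvol$. Assume that
\begin{equation}\label{test}
\forall\,T>0,\qquad\mu(B(o,T))^{1/q}\leq K\,k(T)\frac{V(T)}T.
\end{equation}
Then, for every compactly supported Lipschitz function $f\geq0$ which is smooth on
$\{f>0\}$,
$$
\norm f_{L^q(\mu)}\leq C(n)K\int_M\abs{df}\,k(r).
$$
\end{prop}

\begin{demo}
First consider any ball $B(x,t)$, and set $T=r(x)+t$. By Lemma \ref{mean} and
Bishop--Gromov, $\mu(B(x,3t))\leq15^nV(x,t)\bar h(T)$. Since
$B(o,T)\subset B(x,2T)$, we also have $V(T)\leq(2T/t)^nV(x,t)$. As
$0\leq1-\frac1q\leq\frac1n$, \eqref{test} yields
\begin{equation}\label{balls}
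\mu(B(x,3t))^{1/q}
\leq15^nKk(T)\frac{V(x,t)}T\left(\frac{V(T)}{V(x,t)}\right)^{1-\frac1q}
\leq2\cdot15^nKk(T)\frac{V(x,t)}t.
\end{equation}

Next let $\Omega$ be a bounded open set with smooth boundary, and let
$x\in\Omega$. The ratio $\vol(B(x,t)\cap\Omega)/V(x,t)$ is continuous in $t$,
equals $1$ for small $t$ and tends to $0$ at infinity. Choose a ball $B_x=B(x,t)$
for which it equals $1/2$. Then \eqref{buser} gives
$V(x,t)/t\leq C(n)\area(B_x\cap\partial\Omega)$. Since $k(T)\leq k(r)$ on $B_x$,
\eqref{balls} becomes
$$
\mu(3B_x)^{1/q}\leq C(n)K\int_{B_x\cap\partial\Omega}k(r)\,d\!\area.
$$
A compact set $E\subset\Omega$ is covered by finitely many of the $B_x$. By
Vitali's lemma, we can select disjoint ones $B_i$ whose triples cover $E$. Hence
$$
\mu(E)^{1/q}\leq\sum_i\mu(3B_i)^{1/q}
\leq C(n)K\int_{\partial\Omega}k(r)\,d\!\area,
$$
and the same bound holds for $\mu(\Omega)^{1/q}$.

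By Sard's theorem, this applies to $\Omega=\{f>\tau\}$ for almost every $\tau>0$.
Minkowski's inequality and the coarea formula give
$$
\norm f_{L^q(\mu)}\leq\int_0^\infty\mu(\{f>\tau\})^{1/q}\,d\tau
\leq C(n)K\int_M\abs{df}\,k(r).
$$
\end{demo}

\section{Sobolev and Hardy inequalities under inverse doubling.}

We now assume \eqref{RD} and prove Theorem \ref{A}. Since $V$ increases
continuously from $0$ to $\infty$, the set $\{V(r)<v\}$ has volume $v$ for every
$v>0$. Thus, for $0<\theta<1$,
\begin{equation}\label{meanV}
\fint_{B(o,T)}V(r)^{-\theta}=\frac1{V(T)}\int_0^{V(T)}v^{-\theta}dv
=\frac{V(T)^{-\theta}}{1-\theta}.
\end{equation}
On $B(o,T)$, \eqref{RD} reads $(T/r)^\nu\leq V(T)/(C_oV(r))$. Taking
$\theta=p/\nu$, we obtain, for $0<p<\nu$,
\begin{equation}\label{meanr}
\fint_{B(o,T)}r^{-p}\leq L_p\,T^{-p},\qquad L_p:=C_o^{-p/\nu}\frac\nu{\nu-p}.
\end{equation}

\subsection{The weighted Sobolev inequality.}

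\begin{demo}[Proof of \eqref{sob}]
Take $q=\frac n{n-1}$, $h=\rho^{-\frac2{n-2}}$ and $k=h^{1/2}$. These weights are
nonincreasing by Bishop--Gromov. For $s\leq T$, \eqref{RD} and $\nu>2$ give
$\rho(T)/\rho(s)\leq C_o^{-1}(T/s)^{n-2}$, that is
$h(s)\leq C_o^{-2/(n-2)}h(T)(T/s)^2$. So \eqref{meanr}, with $p=2$, shows that
$\bar h\leq C_o^{-2/(n-2)}L_2\,h$. With $K=(C_o^{-2/(n-2)}L_2)^{1/q}$, we get
$$
\mu(B(o,T))^{1/q}\leq K\big(V(T)h(T)\big)^{\frac{n-1}n}
=K\left(\frac{V(T)}{T^2}\right)^{\frac{n-1}{n-2}}=K\,k(T)\frac{V(T)}T,
$$
which is \eqref{test}. Apply Proposition \ref{box} to
$f=\abs u^{\frac{2(n-1)}{n-2}}$. Writing $I=\int_M\abs u^{\frac{2n}{n-2}}h(r)$, we
find
$$
I^{\frac{n-1}n}\leq C(n)K\int_M\abs u^{\frac n{n-2}}h(r)^{1/2}\abs{du}
\leq C(n)K\,I^{1/2}\norm{du}_{L^2}.
$$
This is \eqref{sob}, with $S=C(n)^2K^2$.
\end{demo}

\subsection{The Hardy inequality.}

\begin{demo}[Proof of \eqref{har}]
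Take $q=1$, $h(t)=t^{-p}$ and $k(t)=t^{1-p}$. Then \eqref{test} is exactly
\eqref{meanr}, with $K=L_p$. The integral $J=\int_M\abs u^pr^{-p}$ is finite by
\eqref{meanr}. Proposition \ref{box} for $f=\abs u^p$ and H\"older's inequality
give
$$
J\leq C(n)\,pL_p\int_M\abs u^{p-1}r^{1-p}\abs{du}
\leq C(n)\,pL_p\,J^{1-\frac1p}\norm{du}_{L^p}.
$$
This is \eqref{har}, with $H=(C(n)\,pL_p)^p$.
\end{demo}

\begin{rem}
In the body of \cite{Min} (February 2006 version), the Hardy inequality is
printed with \eqref{RD} for $t_1\geq1$ only. By Bishop--Gromov, this implies
\eqref{RD} with the constant $C_oV(1)/\omega_n$, where $\omega_n$ is the volume of
the Euclidean unit ball, so \eqref{har} still holds. The dependence of $H$ on
$V(1)$ is then unavoidable: consider thin smoothed cones, with $o$ at distance $1$
from the tip, and a cutoff function of $B(o,1)$.
\end{rem}

\section{Ricci flat manifolds.}

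Here $M^n$, $n\geq4$, is noncompact and Ricci flat. We use the sign convention
$\Delta=d^*d$, so that subharmonic means $\Delta v\leq0$. The Bochner formula
$\nabla^*\nabla R=R*R$ \cite{Bes} provides $c=c(n)>0$ such that
$(R,\nabla^*\nabla R)\leq c\abs R^3$. Therefore
\begin{equation}\label{boch}
\tfrac12\Delta\abs R^2\leq c\abs R^3-\abs{\nabla R}^2.
\end{equation}

\subsection{Flatness criteria.}

\begin{prop}\label{gap}
If $K:=\sup_M(r^2\abs R)<\epsilon_1(n):=\frac1{12c}$, then $M$ is flat.
\end{prop}

\begin{demo}
Suppose not. The curvature is bounded and $K$ is scale invariant, so we may assume
$\sup\abs R=1$. Then $\Delta\abs R^2\leq2c$. Let $\sigma$ be a ray from $o$, and
let $\beta=\lim_{t\to\infty}(t-d(\cdot,\sigma(t)))$ be its Busemann function. It is
Lipschitz, $\abs\beta\leq r$, $\abs{d\beta}=1$ almost everywhere, and
$\Delta\beta\leq0$ weakly \cite{CG1}. Set $s=(8c)^{-1/2}$. On $B(o,s)$ we have
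$0\leq\beta+s\leq2s$ and, weakly,
$$
\Delta(\beta+s)^2=2(\beta+s)\Delta\beta-2\abs{d\beta}^2\leq-2.
$$
So $\abs R^2+c(\beta+s)^2$ is subharmonic on $B(o,s)$, and the maximum principle
gives
$$
\abs R^2\leq K^2s^{-4}+4cs^2\leq\tfrac49+\tfrac12
$$
on this ball. Outside it, $\abs R^2\leq K^2s^{-4}\leq\frac49$. This contradicts
$\sup\abs R=1$.
\end{demo}

For the integral condition, we use the mean value inequality of P.~Li and
R.~Schoen \cite{LS}: under nonnegative Ricci curvature, the value of a nonnegative
subharmonic function at the center of a ball is at most a dimensional constant
times its mean on the ball. Applied to $v(z)\cosh(\sqrt\Lambda\,\tau/\ell)$ on
$M\times\mathbb R$, it gives
\begin{equation}\label{mvi}
v\geq0\ \text{ and }\ \Delta v\leq\Lambda\ell^{-2}v\ \text{ on }B(y,\ell)
\quad\Longrightarrow\quad v(y)\leq C(n,\Lambda)\fint_{B(y,\ell)}v.
\end{equation}
The next lemma is a form of Anderson's $\epsilon$-regularity. The proof is the
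usual point selection argument of Heinz and Schoen; compare \cite{Car}.

\begin{lem}\label{reg}
For every $x\neq o$,
$$
\min\big(1,r(x)^2\abs{R(x)}\big)^{\frac n2}
\leq C(n)\int_{B(x,r(x)/2)}\abs R^{\frac n2}\rho(r).
$$
\end{lem}

\begin{demo}
Assume $R(x)\neq0$ and set $s=r(x)/2$. Let $y$ maximize $(s-d(x,\cdot))^2\abs R$
on $B(x,s)$, and put
$$
t=\tfrac12(s-d(x,y)),\qquad Q=\abs{R(y)},\qquad\ell=\min(t,Q^{-1/2}).
$$
By maximality, $4t^2Q\geq s^2\abs{R(x)}$ and $\abs R\leq4Q$ on $B(y,t)$. The first
fact gives $\ell^2Q\geq\frac1{16}\min(1,r(x)^2\abs{R(x)})$. The second gives
$\Delta\abs R^2\leq8c\ell^{-2}\abs R^2$ on $B(y,\ell)$. By \eqref{mvi} and
H\"older's inequality ($n\geq4$),
$$
(\ell^2Q)^{\frac n2}\leq C(n)\frac{\ell^n}{V(y,\ell)}\int_{B(x,s)}\abs R^{\frac n2}.
$$
Finally $B(o,s)\subset B(y,4s)$, so
$\ell^n/V(y,\ell)\leq(4s)^n/V(y,4s)\leq4^n\rho(s)$, and $\rho(s)\leq\rho(r)$ on
$B(x,s)$.
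\end{demo}

\begin{demo}[Proof of Theorem \ref{B}]
If $\epsilon_2(n)$ is small, the second condition implies the first by Lemma
\ref{reg}. The first implies flatness by Proposition \ref{gap}. The last assertion
holds for every complete flat manifold, by the soul theorem \cite{CG2} and
Bieberbach's theorem.
\end{demo}

\subsection{Curvature decay.}

We work under the assumptions of Theorem \ref{C}. Constants may now depend on $M$
and on the exponents. Lemma \ref{reg} already shows that $\abs R=o(r^{-2})$. Set
$$
\gamma=\frac{n-3}{n-1},\qquad w=\abs R^\gamma,\qquad f=\gamma c\abs R\,w.
$$
The refined Kato inequality for Ricci flat metrics \cite{BKN,CGH} states that
$\abs{d\abs R}^2\leq\frac{n-1}{n+1}\abs{\nabla R}^2$ where $R\neq0$. Since
$2-\gamma=\frac{n+1}{n-1}$, it combines with \eqref{boch} to give, on $\{w>0\}$,
\begin{equation}\label{kato}
\Delta w=\gamma\abs R^{\gamma-2}
\left(\tfrac12\Delta\abs R^2+(2-\gamma)\abs{d\abs R}^2\right)\leq f.
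\end{equation}

By \cite[Theorem 5.2]{LY}, a manifold with nonnegative Ricci curvature and
$\int_1^\infty t\,dt/V(t)<\infty$ has a minimal positive Green function, and
$$
G(x,y)\leq C(n)\int_{d(x,y)}^\infty\frac{t\,dt}{V(x,t)}.
$$
This applies here, since $\nu>2$. Write $G[v]=\int_MG(\cdot,y)v(y)\,dy$. For $h$
positive and nonincreasing, Fubini's theorem (as in \cite{NST}) and Lemma
\ref{mean} give
\begin{equation}\label{pot}
G[h(r)](x)\leq C\int_0^\infty t\left(\fint_{B(x,t)}h(r)\right)dt
\leq C\int_{r(x)}^\infty T\,\bar h(T)\,dT.
\end{equation}
Note also that, by \eqref{RD},
\begin{equation}\label{tail}
\int_s^\infty T\,V(T)^{-\theta}dT\leq Cs^2V(s)^{-\theta}
\qquad\text{for }s>0\text{ and }\theta>2/\nu.
\end{equation}

\begin{demo}[Proof of Theorem \ref{C}]
\emph{Step 1: $w\leq G[f]$.} On a smooth bounded domain $D$, solve $\Delta v=f$
with zero boundary values. Then $0\leq v\leq G[f]$. By \eqref{kato}, $w-v$ is
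subharmonic where it is positive, so $w\leq G[f]+\max_{\partial D}w$ on $D$. Let
$D$ exhaust $M$; the last term tends to $0$.

\emph{Step 2: absorption.} Fix $2/\nu<\theta<1$ and $0<a<\min(2\gamma,\nu-2)$. On
$M\setminus\{o\}$, set
$$
\varphi=r^2V(r)^{-\theta},\qquad\psi=r^{-a}.
$$
Inserting \eqref{meanV} and \eqref{meanr} in \eqref{pot}, and using \eqref{tail},
we find a constant $A$ such that
$$
G[r^{-2}\varphi]\leq A\varphi,\qquad G[r^{-2}\psi]\leq A\psi.
$$
Since $\abs R=o(r^{-2})$, and $r^{-2}\varphi$ has a positive lower bound on bounded
sets, there is a constant $A'$ such that
$$
f\leq\frac1{2A}\,r^{-2}w+A'r^{-2}\varphi.
$$
For $\delta>0$, the number $N_\delta=\sup w/(\varphi+\delta\psi)$ is finite,
because $a<2\gamma$. By Step 1,
$$
w\leq G[f]\leq\tfrac12N_\delta(\varphi+\delta\psi)+AA'\varphi,
$$
so $N_\delta\leq2AA'$. Letting $\delta\to0$, we obtain
\begin{equation}\label{almost}
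w=O\big(r^2V(r)^{-\theta}\big)\qquad\text{for every }\theta\in(2/\nu,1).
\end{equation}
As $b_\kappa=(\kappa-2)/\gamma$, this gives $\abs R=O(r^{-b})$ for all
$b<b_\kappa$.

\emph{Step 3: the limiting exponent.} Assume $b_\kappa>2$. By Step 2,
$\abs R=O(r^{-2-\eta})$ for some $\eta>0$. Choose $\theta\in(2/\nu,1)$ with
$\lambda:=\theta+\eta/n>1$. From \eqref{almost} and $V(t)\leq\omega_nt^n$, we get
$f\leq Ch(r)$, where $h=(1+V)^{-\lambda}$. Now
$\int_Mh(r)=\int_0^\infty(1+v)^{-\lambda}dv$ is finite, so $\bar h\leq C/V$. By
Step 1, \eqref{pot} and \eqref{tail},
$$
\abs R^\gamma=w\leq C\,\frac{r^2}{V(r)},
$$
whence $\abs R=O(r^{-b_\kappa})$.

Lastly, a complete manifold whose sectional curvature is bounded below by
$-C(1+r)^{-2-\eta}$, $\eta>0$, has finite topological type, by U.~Abresch's
theorem \cite{Abr}.
\end{demo}

\subsection{The statements in terms of best constants.}

Let $S_o$ and $H_o$ be the best constants in \eqref{sob} and in \eqref{har} for
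$p=1$. They are infinite if $M$ is compact. In \cite{Min}, the rigidity theorems
are also stated in terms of these constants, without \eqref{RD}. We check that
those versions follow as well.

In the flatness criterion, the assumption is that
$S_o\big(\int_M\abs R^{n/2}\rho(r)\big)^{2/n}$ or $H_o^2\sup_M(r^2\abs R)$ is less
than a dimensional constant. Test functions concentrating at $o$ show that $S_o$
and $H_o$ are at least their Euclidean values. So Theorem \ref{B} applies.

In the decay theorem, \eqref{RD} is replaced by $S_o<\infty$, and the rate is
given by a lower bound $\inf_{t\geq1}t^{-\kappa}V(t)>0$. Theorem \ref{C} applies
thanks to the following converse of \eqref{sob}. (For an analogous converse of the
Hardy inequality, see \cite{Lan}.)

\begin{prop}
If $M^n$, $n\geq3$, has nonnegative Ricci curvature and $S_o<\infty$, then
\eqref{RD} holds for some $\nu>2$ and $C_o>0$.
\end{prop}

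\begin{demo}
Set $m(t)=\int_{B(o,t)}\rho(r)^{-\frac2{n-2}}$ and
$F(t)=V(t)\rho(t)^{-\frac2{n-2}}=(V(t)/t^2)^{\frac n{n-2}}$. The monotonicity of
$\rho$ gives $F\leq m$. Inequality \eqref{sob}, applied to $\min(1,(2-r/t)_+)$,
gives $m\leq CF$. If $r(y)=2t$, the ball $B(y,t)$ lies in
$B(o,3t)\setminus B(o,t)$, its volume is at least $3^{-n}V(t)$, and
$\rho(r)\leq3^n\rho(t)$ on it. Hence
$$
m(3t)-m(t)\geq C(n)^{-1}F(t)\geq(3^\alpha-1)\,m(t)
$$
for some $\alpha>0$ independent of $t$. Iterating, we find
$m(t_2)/m(t_1)\geq(t_2/3t_1)^\alpha$ for $t_2\geq t_1$. Since $F\leq m\leq CF$,
\eqref{RD} holds with $\nu=2+\alpha\frac{n-2}n$.
\end{demo}

\end{document}
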